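\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title[Energy Cascade for the Benney System]
{Energy Cascade and Growth of Sobolev Norms for the Periodic Benney System}
\author{Claude}
\date{Autonomous unpublished manuscript}
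\subjclass{35Q55, 37K45, 35B40.}
\keywords{Benney system, growth of Sobolev norms, energy cascade, Hill's operator, dyadic model.}

\begin{document}
\maketitle

\begin{quote}
{\small {\bfseries Abstract.} We prove that the periodic Benney system transfers energy to arbitrarily high frequencies whenever its cubic coefficient $\beta$ is not zero. For all $r\ge1$ and $s>0$ there are smooth solutions that are arbitrarily small in $H^r\times H^s$ at time zero and arbitrarily large at a later time. More precisely, an arbitrarily weak short wave can move almost the whole $L^2$ norm of the long wave from a frequency $n$ to the frequency $2^mn$, for any prescribed $m$. In the integrable case $\beta=0$ no such growth occurs in $H^2\times H^1$.\par}
\end{quote}

\section{Introduction}

We study the long time behaviour of spatially periodic solutions of Benney's model \cite{Benney} for the resonant interaction of a short wave with a long wave,
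\begin{equation}\label{benney}
\begin{cases}
iu_t+u_{xx}=uv+\beta|u|^2u, & x\in\T=\R/2\pi\Z,\\
v_t=(|u|^2)_x,\\
(u,v)|_{t=0}=(u_0,v_0).
\end{cases}
\end{equation}
The short wave envelope $u$ is complex, while the long wave $v$ and the constant $\beta$ are real. A dilation reduces any other period to $2\pi$ and multiplies $\beta$ by a positive number.

Throughout, $\int$ is the mean value over $[0,2\pi]$ and $\lan f,g\ran=\re\int f\bar g$. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_s$ for the $H^s$ norm. The flow preserves $\int v$ and
\begin{gather*}
E_1=\int|u|^2,\qquad E_2=\int\Big(|u_x|^2+v|u|^2+\frac\beta2|u|^4\Big),\\
E_3=\int\big(v^2-2\im(\bar uu_x)\big).
\end{gather*}
Together with the Gagliardo--Nirenberg inequality, these quantities bound each solution in the energy space $H^1\times L^2$ uniformly in time. The bound tends to zero with the norm of the data. Our question is whether anything similar is true above the energy space.

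\subsection{Some earlier results}
The Cauchy problem on the line was treated in \cite{TH,BOP,GTV}. On the circle, Angulo, Corcho and Hakkaev \cite{ACH} proved local well-posedness in $H^r\times H^s$ for $\max\{0,r-1\}\le s\le\min\{r,2r-1\}$, and global well-posedness in the energy space. They also proved that dnoidal waves are orbitally stable in that space for a range of parameters. Spectral stability for all parameters is due to Hakkaev, Stanislavova and Stefanov \cite{HSS}. For $\beta=0$, (\ref{benney}) is the integrable Yajima--Oikawa system \cite{YO,Ma}.

It follows from \cite{ACH} that smooth data give global smooth solutions. Indeed, suppose that $(u,v)$ is bounded in $H^k\times H^{k-1}$ on a bounded time interval, with $k\ge1$. Gronwall's inequality for $\|u_t\|_{k-1}$ then bounds $\|u\|_{k+1}$, and the second equation bounds $\|v\|_k$. For the related periodic Zakharov system, polynomial upper bounds on higher norms are proved in \cite{ET}. We know of no earlier lower bound for (\ref{benney}).

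The growth of Sobolev norms for Hamiltonian equations on compact domains is one of Bourgain's problems \cite{Bo}. For the cubic Schr\"odinger equation on $\T^2$, growth from arbitrarily small to arbitrarily large was proved by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} and quantified in \cite{GK}. Chen \cite{Ch2} has recently constructed unbounded orbits for that equation. On the circle, growth is known for the Szeg\H o and half-wave equations \cite{GG,Ch1}, and for some quasilinear equations with sublinear dispersion \cite{MM,LMMT}. It is also known for equations with a convolution potential chosen to create resonances \cite{Gi}.

In these works the transfer is driven by the leading nonlinear terms of the equation or of its normal form. The situation for (\ref{benney}) is different. The cubic part of $E_2$ is that of the integrable case, the quartic part is that of the integrable cubic Schr\"odinger equation, and there is no potential to adjust. The term of the normal form that drives our cascade has degree seven.

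\subsection{Main results}

\begin{definition}[Stability and Strong Instability]
The zero solution of (\ref{benney}) is stable in $H^r\times H^s$ if for every $K>0$ there is $\delta>0$ such that all smooth solutions with $\|u_0\|_r+\|v_0\|_s\le\delta$ satisfy $\sup_t(\|u(t)\|_r+\|v(t)\|_s)\le K$. It is strongly unstable if such a $\delta$ exists for no $K$.
\end{definition}

\begin{theorem}[Growth of Sobolev Norms]\label{growth}
Let $\beta\ne0$, $r\ge1$ and $s>0$. For all $\delta,K>0$ there are trigonometric polynomials $u_0,v_0$ and a time $T>0$ such that the solution of (\ref{benney}) satisfies
\[
\|u_0\|_r+\|v_0\|_s\le\delta,\qquad \|v(T)\|_s\ge K .
\]
Thus the zero solution is strongly unstable in $H^r\times H^s$.
\end{theorem}

The conservation laws show that this fails for $s=0$. Theorem \ref{growth} follows from a description of the transfer itself.

\begin{theorem}[Complete Transfer]\label{transfer}
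Let $\beta\ne0$, $r\ge1$, $s\ge0$, $m\in\N$ and $A,\varepsilon>0$. For infinitely many $n\in\N$ there are trigonometric polynomials $u_0,v_0$ and a time $0<T\le n^{C(r,s)}$ such that
\[
\|u_0\|_r+\sup_t\|u(t)\|_1\le\varepsilon,\qquad \|v_0-An^{-s}\cos nx\|_s\le\varepsilon,
\]
and, for one choice of the sign,
\[
\|v(T)\pm An^{-s}\sin(2^mnx)\|\le\varepsilon n^{-s}.
\]
\end{theorem}

The hypothesis $\beta\neq0$ is necessary. For comparison we record a consequence of the higher conservation laws of the integrable system.

\begin{proposition}[Integrable Case]\label{integrable}
If $\beta=0$, smooth solutions are bounded in $H^2\times H^1$, uniformly in time, in terms of the norm of their data in this space, and the zero solution is stable there.
\end{proposition}

Hence the zero solution is stable in $H^2\times H^1$ if $\beta=0$, and strongly unstable for every other $\beta$.

\begin{remark}
As in \cite{CKSTT}, the solution in Theorem \ref{growth} depends on $K$. We do not construct a single unbounded orbit, and we have no explicit bound for $n$ in terms of $m$.
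\end{remark}

The idea of the proof is as follows. Let $u$ be a weak superposition of Bloch waves of the operator $-\p_x^2+v$, with masses $I_j$ and eigenvalues $\lambda_j(v)$. To first order in $I$, the long wave follows the Hamiltonian $\sum I_j\lambda_j(v)$. This flow commutes with KdV and produces no cascade. The constant $\beta$ enters only at order $I^2$, so its effect is normally averaged away by the first flow.

The main point is that the first Hamiltonian can be switched off. A trace identity shows that, although the masses are positive, they can be chosen to make $\sum I_j\lambda_j$ constant to any prescribed order on a given manifold of finite-gap potentials (Section \ref{sec:choice}). The term of order $I^2$ then governs the motion (Section \ref{sec:avg}). On the frequencies $n,2n,\dots,2^mn$ it generates the dyadic model of turbulence \cite{DN,KaPa}, which sends all the energy to the last mode (Section \ref{sec:cascade}).

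Diffusion along channels on which an integrable Hamiltonian is flat goes back to Nekhoroshev \cite{Ne}, and was used for PDEs in \cite{Gi}. Partial normal forms and generic choices of excited modes are familiar from \cite{KuPo,PP}. The new ingredient is the creation of the channel by the short wave itself.

\section{Choice of the short wave}\label{sec:choice}

\subsection{Bloch waves and Birkhoff coordinates}
Let $L^2_0$ and $H^1_0$ denote the spaces of real functions $w=\sum w_ke^{ikx}$ with mean zero. If the gradient of a functional $f$ on $L^2_0$ lies in $H^1_0$, we put
\[
Y_f=\p_x\nabla f,\qquad\text{so that}\qquad (Y_f)_k=ik\,\p f/\p\bar w_k .
\]
For a finite set $\Lambda\subset\N$, let $W_\Lambda\subset L^2_0$ consist of the functions with frequencies in $\pm\Lambda$.

Let $\xi\in\R\setminus\frac12\Z$, and consider $L_w=-\p_x^2+w$ with the boundary condition $\phi(x+2\pi)=e^{2\pi i\xi}\phi(x)$. The eigenvalues of $L_0$ are simple. For small $w\in L^2_0$, let $\lambda(\xi;w)$ be the eigenvalue near $\xi^2$. Let $\phi(\xi;w)$ be a normalized eigenfunction and $\rho(\xi;w)=|\phi(\xi;w)|^2$. Both $\lambda$ and $\rho\in H^2$ are real analytic in $w$, and perturbation theory gives
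\begin{equation}\label{lambda}
Y_\lambda=\p_x\rho,\qquad
\lambda(\xi;w)=\xi^2+\sum_{k\ge1}\frac{2|w_k|^2}{d_k(\xi)}+O(\|w\|^3),
\end{equation}
where $d_k(\xi)=4\xi^2-k^2$.

We use the Birkhoff coordinates of KdV, see \cite[Chapter III and Appendix E]{KP} and the survey \cite{HK}. The map $\Psi$ below is the inverse of the Birkhoff map, composed with the differential of the Birkhoff map at the origin.

\begin{theorem}[Kappeler--P\"oschel]\label{KdV}
There is a real analytic diffeomorphism $\Psi$ of $L^2_0$, which restricts to one of $H^1_0$, with the following properties.
\begin{enumerate}
\item[(a)] $\Psi(0)=0$, $D\Psi(0)=\mathrm{Id}$, and $\Psi$ preserves the symplectic form $\lan\p_x^{-1}h,h'\ran$.
\item[(b)] The periodic and antiperiodic spectra of $L_w$, $w=\Psi(z)$, and the KdV energy $\int(w_x^2+2w^3)$ depend only on the moduli $|z_k|$. The $k$-th spectral gap is closed if and only if $z_k=0$.
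\item[(c)] $\|\Psi(z)\|=\|z\|$.
\end{enumerate}
\end{theorem}

By (a), $D\Psi\cdot Y_{f\circ\Psi}=Y_f\circ\Psi$. Translations are generated by $\frac12\|w\|^2$, so by (c) they commute with $\Psi$. In particular, the Taylor coefficients of $\Psi$ on $W_\Lambda$ are trigonometric polynomials.

If an analytic function $f(z)$ depends only on the moduli, then $(Y_f)_k=i\omega_k(z)z_k$, where $\omega_k$ is real, analytic and depends only on the moduli. This applies to $f=\lambda(\xi;\Psi(z))$, because the spectra in (b) determine the discriminant of $L_w$. In that case $\omega_k=2k/d_k(\xi)+O(\|z\|^2)$, by (\ref{lambda}).

The next computation is the source of the cascade.

\begin{lemma}\label{cubic}
On $W_{\{k,2k\}}$, the cubic Taylor term of $z\mapsto\int\rho(\xi;\Psi(z))^2$ is
\[
\frac{48}{d_k(\xi)^2\,d_{2k}(\xi)}\,\re(z_k^2\bar z_{2k}).
\]
\end{lemma}

\begin{proof}
Let $w=\Psi(z)$. By translation symmetry, up to cubic errors,
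\[
w_k=z_k+B'\bar z_kz_{2k},\qquad w_{2k}=z_{2k}+Bz_k^2,
\]
and the other coefficients of $w$ are $O(\|z\|^2)$. The functions $\int w^2$ and $\int(w_x^2+2w^3)$ are even in $z$. The vanishing of their cubic terms gives $B+\bar B'=0$ and $4k^2(4B+\bar B')+12=0$. Hence $B'=-B=k^{-2}$.

Now $\p_x\rho=D\Psi(z)\dot z$, where $\dot z_l=2il\,z_l/d_l+O(\|z\|^3)$. Up to cubic errors, the Fourier coefficients of $\rho$ are therefore
\[
\rho_k=\frac{2z_k}{d_k}+\frac1{k^2}\Big(\frac4{d_{2k}}-\frac2{d_k}\Big)\bar z_kz_{2k},\qquad
\rho_{2k}=\frac{2z_{2k}}{d_{2k}}-\frac{2z_k^2}{k^2d_k}.
\]
The other $\rho_l$, $l\ge1$, are $O(\|z\|^2)$. So the cubic term of $\int\rho^2=1+2\sum_{l\ge1}|\rho_l|^2$ is
\[
\frac{16}{k^2d_k}\Big(\frac1{d_{2k}}-\frac1{d_k}\Big)\re(z_k^2\bar z_{2k}).
\]
It remains to note that $d_k-d_{2k}=3k^2$.
\end{proof}

\subsection{Cancellation of the integrable flow}

\begin{lemma}\label{trace}
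Let $\Lambda\subset\N$ be finite. Let $h(y)$ be a Taylor coefficient of positive order, at $z=0$, of the function $z\mapsto\lambda(y;\Psi(z))$ on $W_\Lambda$. Then:
\begin{enumerate}
\item[(a)] $h$ is rational with poles in $\frac12\Z$, and $\displaystyle\lim_{M\to\infty}\sum_{|n|\le M}h(y+n)=0$ for $y\notin\frac12\Z$;
\item[(b)] $h$ has no pole at $l/2$ if $l\in\N\setminus\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\lambda^{(\nu)}(y;w)$ be the term of degree $\nu$ in the expansion of $\lambda(y;w)$ in $w$. By polarization, $h$ is a linear combination of functions $\lambda^{(\nu)}(y;w)$ with $\nu\ge1$ and $w\in L^2_0$ a trigonometric polynomial. Since $\lambda^{(1)}=0$, we may take $\nu\ge2$. Let $w$ have degree $b$. By the Rayleigh--Schr\"odinger formula, $\lambda^{(\nu)}(y;w)$ is a finite sum of products of $\nu$ Fourier coefficients of $w$, each product being divided by $\nu-1$ factors $y^2-(y+k)^2$ with $0<|k|\le\nu b$. This proves the first claim.

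Compress $L_w$ to the frequencies $y+n$, $|n|\le M$. The trace of the resulting matrix does not depend on $w$. So the terms of degree $\nu$ of its eigenvalues add up to zero. These terms equal $\lambda^{(\nu)}(y+n;w)$ when $|n|\le M-\nu b$. For the remaining $2\nu b$ values of $n$, both quantities are $O(M^{1-\nu})$. Now let $M\to\infty$.

(b) Let $\Delta(\lambda;w)$ be the discriminant of $L_w$. Then $\Delta(\lambda;0)=2\cos2\pi\sqrt\lambda$, and $\lambda(y;w)$ is the root of $\Delta=2\cos2\pi y$ near $y^2$. For small $z\in W_\Lambda$ the $l$-th gap is closed. Thus $2-(-1)^l\Delta(\lambda;\Psi(z))$ has a nondegenerate minimum near $\lambda=l^2/4$, with value zero. It is therefore the square of an analytic function $\Theta(\lambda,z)$ with $\Theta(\lambda,0)=2\sin\pi(\sqrt\lambda-l/2)$. Solving $\Theta(\lambda,z)=2\sin\pi(y-l/2)$ for $\lambda$ gives a function that is analytic near $(y,z)=(l/2,0)$. For $y\ne l/2$ its germ in $z$ is $\lambda(y;\Psi(z))$. This proves (b).
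\end{proof}

The Bloch waves must also avoid resonances among themselves. We write $e_j$ for the standard basis of $\Z^J$.

\begin{lemma}\label{arith}
Let $y\in\R^J$, $D\in\N$ and $\delta>0$. There are integers $R\ge1$, $q\ge3$ and distinct numbers $\xi_j\in q^{-1}+\Z$ with $|\xi_j/R-y_j|<\delta$, such that:
\begin{enumerate}
\item[(N)] if $\ell\in\Z^J$ and $\xi,\xi'\in q^{-1}+\Z$ satisfy
\[
\sum|\ell_j|\le D+2,\qquad\sum\ell_j=2,\qquad\sum\ell_j\xi_j^2=\xi^2+\xi'^2,
\]
then $\ell=e_j+e_{j'}$ and $\{\xi,\xi'\}=\{\xi_j,\xi_{j'}\}$ for some $j,j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the finitely many $\ell$ in (N), let
\[
Q_\ell(\mathbf n)=2\sum\ell_jn_j^2-\Big(\sum\ell_jn_j\Big)^2,\qquad\mathbf n\in\Z^J.
\]
Suppose that $\ell$ has at least three nonzero entries. Then $Q_\ell$ has rank at least two modulo any prime larger than $D+2$, so it represents a quadratic non-residue. Use a different prime for each such $\ell$. By the Chinese remainder theorem, there is a coset of a finite index sublattice of $\Z^J$ on which none of these $Q_\ell$ is a perfect square. For large $R$, this coset contains a point $\mathbf n$ with distinct entries and $|(n_j+t)/R-y_j|<\delta$ for all $0\le t\le1$. Put $\xi_j=n_j+1/q$.

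With $\xi=n+1/q$ and $\xi'=n'+1/q$, the relation in (N) becomes
\[
\Big(\sum\ell_jn_j^2-n^2-n'^2\Big)+\frac2q\Big(\sum\ell_jn_j-n-n'\Big)=0 .
\]
The relation bounds $n$ and $n'$ independently of $q$. So for large $q$ both brackets vanish, and $(n-n')^2=Q_\ell(\mathbf n)$. Thus $\ell$ has at most two nonzero entries. If it has two, of opposite signs, then $Q_\ell=\ell_j\ell_{j'}(n_j-n_{j'})^2<0$, which is impossible. Hence $\ell=e_j+e_{j'}$, and the two brackets give $\{n,n'\}=\{n_j,n_{j'}\}$.
\end{proof}

\begin{proposition}\label{choice}
Let $m,p,D\in\N$. There are integers $R\ge1$, $q\ge3$, distinct $\xi_1,\dots,\xi_J\in q^{-1}+\Z$ satisfying {\rm(N)}, and weights $\alpha_j>0$ with the following properties. Put
\[
\Lambda=\{2^\nu R:0\le\nu\le m\},\qquad\Gamma=\{lR:1\le l\le p2^m\}\setminus\Lambda,
\]
and $f(z)=\sum_j\alpha_j\lambda(\xi_j;\Psi(z))$. Then:
\begin{enumerate}
\item[(a)] $f(z)=f(0)+O(\|z\|^{p+4})$ on $W_\Lambda$;
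\item[(b)] $\sum_j\alpha_j/d_l(\xi_j)\ne0$ for $l\in\Gamma$;
\item[(c)] $\sum_j\alpha_j^2/\big(d_k(\xi_j)^2d_{2k}(\xi_j)\big)\ne0$ for $k\in\Lambda$;
\item[(d)] the vectors $(1/d_k(\xi_j))_{j\le J}$, $k\in\Lambda$, are linearly independent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda_1,\Gamma_1$ be the above sets for $R=1$. We first obtain (a)--(d) for these sets, with real points $y_j\notin\frac12\Z$ in place of the $\xi_j$.

Let $\cV$ be the span of the Taylor coefficients of orders $1,\dots,p+3$ of $\lambda(y;\Psi(z))$ on $W_{\Lambda_1}$, regarded as functions of $y\in\R\setminus\frac12\Z$. It contains $1/d_k$ for $k\in\Lambda_1$. By Lemma \ref{trace}(b), the functions $1/d_l$, $l\in\Gamma_1$, are linearly independent modulo $\cV$. Let $\cV'$ be the span of $\cV$ and these functions.

Every element of $\cV'$ satisfies Lemma \ref{trace}(a); for $1/d_l$, apply that lemma to the set $\{l\}$. So $\cV'$ contains no nonnegative function except zero. The convex cone generated by the point evaluations therefore lies in no closed half-space through the origin of the finite dimensional dual of $\cV'$. Hence it is the whole dual.

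Consider the functional that vanishes on $\cV$ and equals $1$ on each $1/d_l$, $l\in\Gamma_1$. Subtract from it the sum of a finite spanning family of evaluations, and write the difference as an element of the cone. This expresses the functional as $h\mapsto\sum\alpha_jh(y_j)$, where all $\alpha_j>0$ and the evaluations at the $y_j$ span the dual. Properties (a), (b) and (d) follow.

Next, replace $(y_1,\alpha_1)$ by the two pairs $(y_1,t\alpha_1)$ and $(y_1,(1-t)\alpha_1)$, with $0<t<1$. This preserves (a), (b) and (d). It changes each sum in (c) by a nonzero multiple of $t(1-t)$. So (c) holds for all but finitely many $t$.

Condition (a) is a linear system of full rank for $\alpha$, and the other conditions are open. Hence, for all points close to the $y_j$, there are positive weights satisfying (a)--(d). By Lemma \ref{arith} we may take these points to be $\xi_j/R$, where the $\xi_j$ satisfy (N).

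It remains to rescale. Properties (b)--(d) pass to $\Lambda$ and $\Gamma$ because $d_{Rk}(\xi)=R^2d_k(\xi/R)$. For (a), let $Sw=R^2w(R\,\cdot)$. Then $\lambda(\xi;Sw)=R^2\lambda(\xi/R;w)$. The indices of the open gaps of $L_{Sw}$ are $R$ times those of $L_w$. So $\Psi^{-1}\circ S\circ\Psi$ maps $W_{\Lambda_1}$ into $W_\Lambda$. Its differential at $0$ is the isomorphism $S$, so it is a local diffeomorphism, and (a) follows.
\end{proof}

\section{Averaging theory}\label{sec:avg}

Fix $\sigma=\pm1$, an integer $D\ge8$, and distinct $\xi_1,\dots,\xi_J\in\theta+\Z$ satisfying (N), where $\theta=1/q$. Let $H^s_\theta$ be the Sobolev space of functions with frequencies in $\theta+\Z$. Note that $\|\psi_x\|\sim\|\psi\|_1$ on $H^1_\theta$. In Section \ref{sec:cascade} we reduce (\ref{benney}) to
\begin{equation}\label{scaled}
i\psi_t+\psi_{xx}=w\psi+\sigma|\psi|^2\psi,\qquad w_t=\kappa(|\psi|^2)_x .
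\end{equation}
We study this system in the spaces $\cX^0=L^2_\theta\times L^2_0$ and $\cX^1=H^1_\theta\times L^2_0$. All estimates are uniform in $\kappa\in[0,1]$.

\subsection{A partial normal form}
Put
\[
X_f=\big(-\tfrac i2\nabla_\psi f,\ \kappa\p_x\nabla_wf\big),\qquad\{f,g\}=df(X_g).
\]
Then (\ref{scaled}) is the flow of $X_H$, where
\[
H=H_0+\int w|\psi|^2+\frac\sigma2\int|\psi|^4,\qquad H_0=\int|\psi_x|^2 .
\]

We consider real polynomials on $\cX^1$ that are at least quadratic in $\psi$ and invariant under translations and under $\psi\mapsto e^{i\vartheta}\psi$. Such a polynomial belongs to
\begin{itemize}
\item the class $\cA$ if its gradient is a continuous polynomial $\cX^1\to L^2_\theta\times H^1_0$;
\item the class $\cR$ if its gradient is a continuous polynomial $\cX^0\to H^1_\theta\times H^1_0$.
\end{itemize}
Thus $H-H_0\in\cA$. We have $X_f:\cX^1\to\cX^0$ for $f\in\cA$, and $X_\chi:\cX^0\to\cX^1$ for $\chi\in\cR$.

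Write $\psi=\sum_ja_je^{i\xi_jx}+\psi_\perp$, where $\psi_\perp$ contains all the other frequencies, and let $I_j=|a_j|^2$. We call a polynomial \emph{normal} if it has the form $Z(I,w)+P$, where each term of $P$ is either sesquilinear in $\psi_\perp$ or at least cubic in $(\psi_\perp,\bar\psi_\perp)$.

\begin{lemma}\label{homological}
{\rm(a)} If $f\in\cA$ and $\chi\in\cR$, then $\{f,\chi\}\in\cA$.

{\rm(b)} If $f\in\cA$ is homogeneous of degree at most $D$, there is $\chi\in\cR$ of the same degree, depending linearly on $f$, such that $f+\{H_0,\chi\}$ is a normal element of $\cA$.
\end{lemma}

\begin{proof}
Part (a) follows from $\nabla\{f,\chi\}=D\nabla f[X_\chi]-D\nabla\chi[X_f]$.

For (b), split $f$ according to the monomials in $a,\bar a$ and the degrees in $\psi_\perp,\bar\psi_\perp$. Each piece inherits the gradient bounds of $\cA$. Up to conjugation, the pieces that are not normal are
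\[
\bar a^\nu a^{\nu'}B(w)[\psi_\perp,\dots,\psi_\perp],
\]
where $B(w)$ is a symmetric $h$-linear form with $h\in\{0,1,2\}$. Here $\ell=\nu-\nu'$ is nonzero, and $\sum\ell_j=h$ by phase invariance.

Let $\Omega=\sum\ell_j\xi_j^2$. The bracket with $H_0$ multiplies the Fourier coefficients of such a piece by $\pm i$ times
\[
\Omega,\qquad\Omega-\xi^2,\qquad\text{or}\qquad\Omega-\xi^2-\xi'^2,
\]
where $\xi,\xi'$ are frequencies of $\psi_\perp$. These numbers are nonzero by (N), applied to $\ell+(2-h)e_1$. We define $\chi$ by dividing by them, and it remains to check that $\chi\in\cR$.

For $h=0$ this is clear. For $h=1$ the division is a Fourier multiplier of order $-2$ acting on $\psi_\perp$, which suffices. For $h=2$ and $\|w\|\le1$, the hypothesis $f\in\cA$ gives
\[
|B(w)[\varphi,\varphi']|\lesssim\|\varphi\|_1\|\varphi'\|,\qquad
\|\nabla_wB(w)[\varphi,\varphi']\|_1\lesssim\|\varphi\|_1\|\varphi'\|_1 .
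\]
For the divided form we need these bounds with one derivative less on each argument. If $\varphi$ or $\varphi'$ is one of the finitely many modes with $\xi^2\le|\Omega|+1$, the division is again a multiplier of order $-2$ in the other argument. On the remaining modes, let $S_t$ be the multiplier $e^{-t(\xi^2-\Omega/2)}$. Up to a constant factor, the divided form is $\int_0^\infty B(w)[S_t\varphi,S_t\varphi']\,dt$. The required bounds follow from the Cauchy--Schwarz inequality and
\[
\int_0^\infty\|S_t\varphi\|_{s+1}^2\,dt\lesssim\|\varphi\|_s^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{nf}
There is a change of variables $\Phi$, analytic near the origin of both $\cX^0$ and $\cX^1$, with the following properties. It is tangent to the identity, commutes with translations, preserves the bracket, and satisfies
\begin{equation}\label{close}
\Phi^{\pm1}(\psi,w)=\big(O(\|\psi\|_1),\ w+O(\|\psi\|_1^2)\big)\quad\text{in }\cX^1 .
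\end{equation}
Moreover
\[
H\circ\Phi=H_0+Z(I,w)+P+\cE,\qquad
|\cE|+\|\nabla\cE\|_{L^2\times H^1}\lesssim\|(\psi,w)\|_{\cX^1}^D,
\]
where $Z+P\in\cA$ is normal, has degree at most $D$, and depends polynomially on $\kappa$.

Let $Z_1,Z_2$ be the parts of $Z$ of degree one and two in $I$. Then $Z_1$ is the Taylor polynomial of degree $D-2$ in $w$ of $\sum_jI_j(\lambda(\xi_j;w)-\xi_j^2)$. For $\kappa=0$, $Z_2$ is the Taylor polynomial of degree $D-4$ in $w$ of
\begin{equation}\label{Z2}
\sigma\int\Big(\sum_jI_j\rho(\xi_j;w)\Big)^2-\frac\sigma2\sum_jI_j^2\int\rho(\xi_j;w)^2 .
\end{equation}
\end{proposition}

\begin{proof}
For $\chi\in\cR$ of degree at least three, the flow $\Phi_\chi^t$ of $X_\chi$ exists for $|t|\le1$ near the origin of $\cX^0$ and of $\cX^1$. It preserves the bracket. The adjoint of the linearized equation shows that $(D\Phi^t_\chi)^*$ is bounded on $L^2_\theta\times H^1_0$.

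We normalize the degrees $3,\dots,D$ in turn, using Lemma \ref{homological}(b) and Taylor's formula for $t\mapsto f\circ\Phi_\chi^t$. By Lemma \ref{homological}, all the brackets that occur lie in $\cA$. The remainders are integrals of elements of $\cA$ of degree greater than $D$, composed with such flows. This gives the bound on $\cE$. Property (\ref{close}) holds because each $\chi$ is at least quadratic in $\psi$.

The part of a bracket that carries the factor $\kappa$ is at least quartic in $\psi$. So $Z_1$ does not depend on $\kappa$, and we may identify $Z_1$ and $Z_2$ at $\kappa=0$. Then $\Phi$ leaves $w$ fixed. For each $w$ it is a symplectic map in $\psi$ that commutes with phase rotations. Hence it has the form
\[
\psi\mapsto U\big(\psi+X_\chi(\psi)+O(\psi^5)\big),
\]
where $U=U_w$ is unitary and $\chi=\chi_w$ is quartic.

The part of $H\circ\Phi$ that is quadratic in $\psi$ is $\lan M\psi,\psi\ran$, with $M=U^*L_wU$. Since the Taylor polynomial of $H\circ\Phi-H_0$ of degree $D$ is normal,
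\[
Me^{i\xi_jx}=(\xi_j^2+\p_{I_j}Z_1)e^{i\xi_jx}+O(\|w\|^{D-1})\quad\text{in }H^{-1}_\theta .
\]
The eigenvalue $\lambda(\xi_j;w)$ is simple and isolated. So, up to errors $O(\|w\|^{D-1})$, it equals $\xi_j^2+\p_{I_j}Z_1$, and $Ue^{i\xi_jx}$ equals a unimodular multiple of $\phi(\xi_j;w)$ in $H^1_\theta$. This identifies $Z_1$.

On $\psi_\perp=0$, the quartic part of $H\circ\Phi$ is $\frac\sigma2\int|U\psi|^4+2\lan M\psi,X_\chi\ran$. Up to the same error, the second term equals $\sum_j\lambda(\xi_j;w)\{I_j,\chi\}$, whose average over the phases of the $a_j$ is zero. The average of the first term is (\ref{Z2}), again up to that error. Since $Z_2$ equals its own average, the proof is complete.
\end{proof}

\subsection{The averaged equation}

\begin{proposition}\label{averaged}
Let $p\ge4$ and $D=21p$. Let $\eta>0$ be small, $\mu=\eta^p$ and $\mu\le\kappa\le1$. Let $0\le I_j^0\lesssim\mu$ and $\|w^0\|\lesssim\eta$. Let $(\psi,w)$ be a global smooth solution of (\ref{scaled}) whose data are within $O(\eta^D)$ in $\cX^1$ of
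\[
\Phi\Big(\sum_j\sqrt{I^0_j}\,e^{i\xi_jx},\ w^0\Big).
\]
Then $\|\psi\|_1^2\lesssim\mu$ and $\|w\|\lesssim\eta$ for all $t$. The second component $\tilde w$ of $\Phi^{-1}(\psi,w)$ satisfies $\|\tilde w-w\|\lesssim\mu$ and
\begin{equation}\label{avgeq}
\tilde w_t=\kappa\p_x\nabla_wZ(I^0,\tilde w)+O(\kappa\mu^3)\quad\text{in }L^2,\qquad 0\le t\le\mu^{-4}.
\end{equation}
\end{proposition}

\begin{proof}
The quantities $H$ and $\int(w^2-2\kappa\im\bar\psi\psi_x)$ are conserved, and $H\sim\|\psi\|_1^2$ near the origin of $\cX^1$. A continuity argument gives the bounds on $\psi$ and $w$. The bound on $\tilde w-w$ then follows from (\ref{close}).

From now on we work in the new variables. Put $T=\mu^{-4}$ and $\epsilon=\eta^D=\mu^{21}$. For $t\le T$ let
\[
y_0(t)=\sup_{[0,t]}\|\psi_\perp\|,\qquad y_1(t)=\sup_{[0,t]}\|\psi_\perp\|_1 .
\]
Initially $y_1\lesssim\epsilon$. The functions $H_0$, $Z$ and the sesquilinear part of $P$ commute with $\|\psi_\perp\|^2$. The gradient of the rest of $P$ is $O(\|\psi_\perp\|_1^2)$ in $L^2\times H^1$. Hence
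\begin{equation}\label{y0}
y_0\lesssim T(y_1^2+\epsilon).
\end{equation}

Next let $G=\sum\xi_j^2I_j+Z$. It commutes with $H_0+Z$. Its vector field is bounded in $\cX^1$ and has no $\psi_\perp$ component. A term $P_h$ of $P$ of degree $h\ge2$ in $(\psi_\perp,\bar\psi_\perp)$ equals $h^{-1}\lan\nabla_{\psi}P_h,\psi_\perp\ran$, by Euler's identity. Since $P\in\cA$, this gives
\[
|P|+|dP(X_G)|\lesssim\|\psi_\perp\|\,\|\psi_\perp\|_1 .
\]
Thus $|dG/dt|\lesssim y_0y_1+\epsilon$. The energy $G+\|\p_x\psi_\perp\|^2+P+\cE$ is conserved, so $y_1^2\lesssim T(y_0y_1+\epsilon)$. It follows that
\begin{equation}\label{y1}
y_1^2\lesssim T^2y_0^2+T\epsilon .
\end{equation}

By (\ref{y0}) and (\ref{y1}), $y_0\lesssim T^3y_0^2+T^2\epsilon$. Since $T^5\epsilon=\mu$ is small, continuity gives $y_0\lesssim T^2\epsilon$, and then $y_1^2\lesssim T\epsilon$. Consequently $|dI_j/dt|\lesssim T\epsilon$ and $|I-I^0|\lesssim T^2\epsilon=\mu^{13}$. Inserting these bounds in
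\[
\tilde w_t=\kappa\p_x\nabla_w(Z+P+\cE)
\]
gives (\ref{avgeq}).
\end{proof}

\section{The energy cascade}\label{sec:cascade}

Fix the parameters of Theorem \ref{transfer}. Put $\sigma=\sgn\beta$, $p=\lceil r\rceil+3$ and $D=21p$. Take $R,q,\xi_j,\alpha_j,\Lambda,\Gamma$ and $f$ from Proposition \ref{choice}. Let $N$ be a large multiple of $q$, and set
\[
n=RN,\qquad\kappa=\frac1{|\beta|N},\qquad\eta=N^{-s-2},\qquad\mu=\eta^p .
\]
Implicit constants do not depend on $N$. The substitution
\begin{equation}\label{scaling}
u(x,t)=|\beta|^{-1/2}N\psi(Nx,N^2t),\qquad v(x,t)=N^2w(Nx,N^2t)
\end{equation}
turns (\ref{benney}) into (\ref{scaled}). It identifies $\cX^1$ with the class of pairs in which $u$ has frequencies in $N/q+N\Z\subset\Z$ and $v$ has frequencies in $N\Z\setminus\{0\}$. This class is invariant under (\ref{benney}), by uniqueness, the symmetries of the system and the conservation of $\int v$.

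\subsection{The data and the slow equation}
For $\alpha'\in\R^J$ let
\[
g(z)=Z_2(\alpha,\Psi(z))+\sum_j\alpha'_j\lambda(\xi_j;\Psi(z)).
\]
This function is translation invariant. So it has no linear term, and its quadratic term $g_2$ is a linear combination of the $|z_k|^2$. By (\ref{lambda}) and Proposition \ref{choice}(d), we can choose $\alpha'$, depending polynomially on $\kappa$, so that
\begin{equation}\label{tune}
g_2=0\quad\text{on }W_\Lambda .
\end{equation}

Next we find the cubic term $g_3$ on $W_\Lambda$. The functions $\lambda(\xi_j;\Psi(z))$ are even and do not contribute. The density $\varrho=\sum\alpha_j\rho(\xi_j;\Psi(z))$ has constant mean. By Proposition \ref{choice}(a), it satisfies
\[
\p_x\varrho=D\Psi(z)Y_f(z)=O(\|z\|^{p+3})\quad\text{on }W_\Lambda .
\]
So the first term of (\ref{Z2}) does not contribute either. The only relations $k_1+k_2=k_3$ in $\Lambda$ are $k+k=2k$. Lemma \ref{cubic} now gives
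\begin{equation}\label{g3}
g_3|_{W_\Lambda}=\sum_{k,2k\in\Lambda}2\gamma_k\re(z_k^2\bar z_{2k})+O(\kappa\|z\|^3),
\end{equation}
where
\[
\gamma_k=-12\sigma\sum_j\frac{\alpha_j^2}{d_k(\xi_j)^2d_{2k}(\xi_j)} .
\]
These coefficients are nonzero by Proposition \ref{choice}(c). We set $\gamma_k=0$ unless $k,2k\in\Lambda$.

Let $b=AR^{-s}/2$ and $I^0=\mu\alpha+\mu^2\alpha'$. The entries of $I^0$ are positive for large $N$. Consider the Taylor polynomial of degree $D-1$ of the map
\[
(a,z)\mapsto\Phi\Big(\sum_ja_je^{i\xi_jx},\Psi(z)\Big),\qquad a\in\mathbb C^J,\ z\in W_\Lambda .
\]
We define $(\psi,w)|_{t=0}$ as its value at $a_j=(I_j^0)^{1/2}$, $z=2b\eta\cos Rx$. By translation symmetry, these data have finitely many frequencies, bounded independently of $N$. By (\ref{close}),
\begin{equation}\label{data}
\|\psi(0)\|_r\lesssim\mu^{1/2},\qquad\|w(0)-2b\eta\cos Rx\|_s\lesssim\eta^2 .
\end{equation}

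The corresponding solution is global and smooth. Proposition \ref{averaged} applies to it, with $w^0=\Psi(2b\eta\cos Rx)$. Let $z=\Psi^{-1}(\tilde w)$, and let a prime denote the derivative in the slow time $\tau=\kappa\mu t$. Fix $\varsigma_*>0$. For large $N$, the interval $0\le\tau\le\varsigma_*/(\mu\eta)$ is contained in the range $t\le\mu^{-4}$. On this interval, (\ref{avgeq}) and the description of $Z$ in Proposition \ref{nf} give
\begin{equation}\label{slow}
z'=Y_f(z)+\mu Y_g(z)+O(\mu^2)\quad\text{in }L^2 .
\end{equation}
Moreover $\|z\|\lesssim\eta$ and $z(0)=2b\eta\cos Rx+O(\eta^D)$.

Split $z=z_\Lambda+z_\perp$, where $z_\Lambda$ is the orthogonal projection on $W_\Lambda$. Recall that $(Y_f)_k=i\omega_k(z)z_k$, where $\omega_k$ depends only on the moduli. In particular $\omega_k$ is even in $z_\perp$. By Proposition \ref{choice}(a) and (b),
\begin{equation}\label{omega}
|\omega_k(z)|\lesssim\eta^{p+2}+\|z_\perp\|^2\quad(k\in\Lambda),\qquad
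|\omega_l(z)|\gtrsim1\quad(l\in\Gamma).
\end{equation}

\begin{lemma}\label{outside}
We have $\|z_\perp(\tau)\|\lesssim\mu/\eta$ for $0\le\tau\le\varsigma_*/(\mu\eta)$.
\end{lemma}

\begin{proof}
Write $Y_g=Y_{g_2}+V$. The bounded operator $Y_{g_2}$ multiplies each $z_k$ by an imaginary number. The map $V$ is analytic and vanishes to second order at $0$, so
\[
V(z)=V(z_\Lambda)+O(\eta\|z_\perp\|).
\]
By translation symmetry, the Taylor polynomial of degree $p$ of $V$ on $W_\Lambda$ takes values in $W_{\Lambda\cup\Gamma}$. The remainder is $O(\eta^{p+1})=O(\mu)$. So, up to errors $O(\mu^2)$, the term $\mu V(z_\Lambda)$ forces $z_\perp$ only at the frequencies in $\Gamma$.

To remove this forcing, define $\tilde z\in W_\Lambda^\perp$ by
\[
\tilde z_l=z_l+\frac{\mu V_l(z_\Lambda)}{i\omega_l(z)}\quad(l\in\Gamma),\qquad
\tilde z_l=z_l\quad(l\in\N\setminus(\Lambda\cup\Gamma)).
\]
Then $\|\tilde z-z_\perp\|\lesssim\mu$. Since $\omega_l$ is constant along $Y_f$, we have $|(\omega_l(z))'|\lesssim\mu$. By (\ref{slow}) and (\ref{omega}), $\|z_\Lambda'\|\lesssim\mu+\|z_\perp\|^2$. So the derivative of the correction is $O(\mu^2+\mu\eta\|z_\perp\|)$. Altogether,
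\[
\tilde z_l'=i\omega_l(z)\tilde z_l+\mu(Y_{g_2}\tilde z)_l+\mathrm{err}_l,\qquad
\|\mathrm{err}\|\lesssim\mu\eta\|\tilde z\|+\mu^2 .
\]
The first two terms preserve $\|\tilde z\|$, and $\|\tilde z(0)\|\lesssim\mu$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{The dyadic model}
Let $\zeta(\varsigma)\in W_\Lambda$ solve
\begin{equation}\label{dyadic}
\frac{d\zeta_k}{d\varsigma}=ik\big(\gamma_{k/2}\zeta_{k/2}^2+2\gamma_k\bar\zeta_k\zeta_{2k}\big)\quad(k\in\Lambda),\qquad\zeta(0)=2b\cos Rx .
\end{equation}
This is the flow generated by the main term of (\ref{g3}). It does not depend on $N$.

\begin{lemma}\label{model}
The solution of (\ref{dyadic}) is global, and $\zeta(\varsigma)\to\pm2b\sin(2^mRx)$ as $\varsigma\to\infty$, for one choice of the sign.
\end{lemma}

\begin{proof}
Define unimodular numbers by $\epsilon_R=1$ and $\epsilon_{2k}=i\sgn(\gamma_k)\epsilon_k^2$. Put $\zeta_k=\epsilon_kx_k$ and $c_k=2k|\gamma_k|$. Then (\ref{dyadic}) becomes the real system
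\[
\dot x_k=c_{k/2}x_{k/2}^2-c_kx_kx_{2k}.
\]
It conserves $\sum x_k^2=b^2$. So the solution is global and all its derivatives are bounded. In particular, if some $x_k$ has a limit, then $\dot x_k\to0$.

Let $k_*=2^mR$. Since $c_{k_*}=0$, the function $x_{k_*}$ is nonnegative and nondecreasing, so it has a limit. Its equation gives $x_{k_*/2}\to0$. If $x_k\to0$ and $k>R$, the equation for $x_k$ gives $x_{k/2}\to0$. By induction all the modes except the last tend to zero, and $x_{k_*}\to b$. Finally, $\epsilon_{k_*}=\pm i$.
\end{proof}

\begin{lemma}\label{shadow}
For each fixed $\varsigma_*$ we have
\[
\sup_{0\le\varsigma\le\varsigma_*}\big\|\eta^{-1}z\big(\varsigma/(\mu\eta)\big)-\zeta(\varsigma)\big\|\lesssim\eta+\kappa .
\]
\end{lemma}

\begin{proof}
Project (\ref{slow}) on $W_\Lambda$, and use (\ref{tune}), (\ref{g3}), (\ref{omega}) and Lemma \ref{outside}. For $k\in\Lambda$ we obtain
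\[
z_k'=i\mu k\big(\gamma_{k/2}z_{k/2}^2+2\gamma_k\bar z_kz_{2k}\big)
+O\big(\eta^{p+3}+\mu^2\eta^{-1}+\mu\eta^3+\kappa\mu\eta^2\big).
\]
Since $\mu=\eta^p$ and $p\ge4$, the error is $O(\mu\eta^2(\eta+\kappa))$. So the bounded function $\eta^{-1}z_\Lambda(\varsigma/(\mu\eta))$ solves (\ref{dyadic}) with an error $O(\eta+\kappa)$ in the equation and in the data. Gronwall's inequality compares it with $\zeta$. Finally, $\eta^{-1}\|z_\perp\|\lesssim\mu\eta^{-2}\le\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{transfer}}
By Lemma \ref{model}, we can fix $\varsigma_*>0$ such that
\[
\|\zeta(\varsigma_*)\pm2b\sin(2^mRx)\|\le\tfrac12\varepsilon R^{-s}
\]
for one choice of the sign. Let $t_*=\varsigma_*/(\kappa\mu^2\eta)$ and $T=t_*/N^2$. For large $N$ we have $T\le\mu^{-4}\le n^{4p(s+2)}$.

Since $w=\tilde w+O(\mu)=z+O(\eta^2)$ in $L^2$, Lemma \ref{shadow} gives
\[
\|w(t_*)\pm2b\eta\sin(2^mRx)\|\le\varepsilon R^{-s}\eta
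\]
for large $N$. Now $N^2\eta R^{-s}=n^{-s}$ and $2bN^2\eta=An^{-s}$. By (\ref{scaling}), this is the required bound for $v(T)$.

By (\ref{scaling}), (\ref{data}) and Proposition \ref{averaged},
\begin{gather*}
\|u_0\|_r+\sup_t\|u(t)\|_1\lesssim N^{1+r}\mu^{1/2}\le N^{1+r-p},\\
\|v_0-An^{-s}\cos nx\|_s\lesssim N^{2+s}\eta^2=\eta .
\end{gather*}
Both right-hand sides tend to zero as $N\to\infty$. So the theorem holds for all large multiples $n$ of $Rq$. \qed

\subsection{Proof of Theorem \ref{growth}}
Choose $A>0$ so small that $\|An^{-s}\cos nx\|_s\le\delta/2$ for all $n\in\N$. Let $\varepsilon=\min\{\delta,A\}/4$. Since $s>0$, we can choose $m$ with $2^{ms}A/4\ge K$. The solution given by Theorem \ref{transfer} satisfies $\|u_0\|_r+\|v_0\|_s\le\delta$. The Fourier coefficient of $v(T)$ at the frequency $2^mn$ has modulus at least $(A/2-\varepsilon)n^{-s}$. Hence $\|v(T)\|_s\ge2^{ms}A/4\ge K$. \qed

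\section{The integrable case}

We prove Proposition \ref{integrable}. The Yajima--Oikawa system has infinitely many conservation laws \cite{Ma}, and we verify directly the two that we need. Let $\beta=0$, and put $\rho=|u|^2$, $j=\im(\bar uu_x)$ and $e=|u_x|^2$. Then
\[
\rho_t=-2j_x,\qquad j_t=\tfrac12\rho_{xxx}-2e_x-\rho v_x,\qquad v_t=\rho_x .
\]
Integration by parts gives
\begin{align*}
\frac d{dt}\int(v_x^2+2v^3+3\rho^2)&=\int\big(2v_x\rho_{xx}+6v^2\rho_x+12\rho_xj\big),\\
\frac d{dt}\int\im(\bar u_xu_{xx})&=\int\big(v_x\rho_{xx}+3ve_x\big),\\
\frac d{dt}\int vj&=\int\big(\rho_xj-\tfrac12v_x\rho_{xx}-2ve_x+\tfrac12v^2\rho_x\big),\\
\frac d{dt}\int|u_t|^2&=-\int\big(2\rho e_x+\rho^2v_x\big)=\frac d{dt}\int\rho j .
\end{align*}
Therefore the quantities
\begin{align*}
E_4&=\int\big(v_x^2+2v^3+3\rho^2-8\im(\bar u_xu_{xx})-12vj\big),\\
E_5&=\int\big(|u_{xx}-uv|^2-\rho j\big)
\end{align*}
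are conserved.

We already have a uniform bound in $H^1\times L^2$. With it, $E_5$ bounds $\|u_{xx}\|$. Then $E_4$ and the inequality $\int|v|^3\lesssim\|v\|^{5/2}\|v\|_1^{1/2}$ bound $\|v_x\|$. All these bounds depend only on $\|u_0\|_2+\|v_0\|_1$, and they tend to zero with it. \qed

\end{document}
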